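\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\title[From Peierls-Nabarro to crystal plasticity]{From the Peierls-Nabarro model to three-dimensional crystal plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74C10, 74E15, 35R09, 35R11, 35B27.}
\keywords{Peierls-Nabarro model, curved dislocations, Orowan's law, field dislocation mechanics, singular integrals.}

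\begin{document}

\begin{abstract}
We study the evolutive Peierls-Nabarro model on a large number of parallel slip planes of a three-dimensional, linearly elastic, possibly anisotropic crystal. Each plane carries a large number of curved dislocations. The planes interact through the unregularized elastic stress, and the system has no comparison principle. We prove that the slip converges to the solution of the single-slip equations of elasto-visco-plasticity, in which elastic equilibrium is coupled with Orowan's law. For prepared data the convergence holds, with a rate, for as long as the limit solution is regular. The result covers the case where the spacing of the dislocations is comparable with that of the planes, and it then locates each dislocation up to an error much smaller than this spacing.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the limit as $h\to0$ of the solution $u^h$ of the integro-differential system
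\begin{equation}\label{PN}
\delta\,\p_t u^h=\tau_e-\A_h u^h-\frac1\theta W'\Big(\frac{u^h}{\ep}\Big)\quad\text{in }(0,+\infty)\times\Gamma,\qquad \delta:=\theta h .
\end{equation}
Here $\Gamma$ is the union of the planes $\Gamma_k=\{x_3=kh\}$ of the torus $\T^3=\R^3/\Z^3$, the numbers $N=1/h$ and $1/\ep$ are integers, $\theta>0$, and $\tau_e(t,x)$ is a smooth applied stress. The term $-\A_hu$ is the shear stress that the slip $u$ generates on $\Gamma$.

To define it, write $x=(x',x_3)$ and let $\odot$ be the symmetrized tensor product. Let $\mathbb C$ be a constant positive definite elasticity tensor and $\mathbf P=e_1\odot e_3$. Set $A(0)=0$ and, for $\xi\ne0$,
\begin{equation}\label{Adef}
A(\xi):=\min_{Z\in\R^3}\mathbb C(\mathbf P-Z\odot\xi):(\mathbf P-Z\odot\xi),\qquad
a(\xi'):=\frac1{2\pi}\int_\R A(\xi',\xi_3)\,d\xi_3 .
\end{equation}
We denote by $\A$ the Fourier multiplier on $\T^3$ with symbol $A$. Then $\A_hu$ is the trace on $\Gamma$ of $\A(hu\,\mathcal H^2|_\Gamma)$. That is, with $u_k=u|_{\Gamma_k}$,
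\begin{equation}\label{Ahdef}
(\A_hu)_k=h\sum_{l=0}^{N-1}\mathcal K(D',(k-l)h)\,u_l,\qquad
\mathcal K(\xi',y):=\sum_{\xi_3\in2\pi\Z}A(\xi',\xi_3)e^{i\xi_3y}.
\end{equation}
We fix $\bar p\in\Z^2\setminus\{0\}$, which prescribes the net dislocation content of a period cell. All slips are of the form $\bar p\cdot x'$ plus a periodic function, and the nonlocal operators act on the periodic part. This convention reflects the fact that an affine plastic strain is compatible.

Our hypotheses on the material are
\begin{equation}\label{Wass}
W\in C^\infty(\R)\text{ is 1-periodic},\quad W=0\text{ on }\Z,\quad W>0\text{ on }\R\setminus\Z,\quad W''(0)>0,
\end{equation}
and
\begin{equation}\label{aass}
a\ \text{ is convex}.
\end{equation}
The function $a$ is proportional to the line energy of a straight dislocation, so \eqref{aass} is the usual condition of stability against zigzags. For an isotropic crystal with unit shear modulus and Poisson ratio $\nu$,
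\[
A(\xi)=\frac{\xi_2^2}{|\xi|^2}+\frac2{1-\nu}\frac{\xi_1^2\xi_3^2}{|\xi|^4},\qquad a(\xi')=\frac1{2|\xi'|}\Big(\frac{\xi_1^2}{1-\nu}+\xi_2^2\Big),
\]
and \eqref{aass} holds in the whole admissible range $-1<\nu<1/2$.

Patrizi and Sangsawang \cite{ps1} treated straight dislocations on a single plane, and derived from the Peierls-Nabarro model Head's equation $\p_tu=-c_0\,\p_xu\,(-\Delta)^{1/2}u$. The limit there is still a model on one slip plane. In a plastically deforming crystal the dislocations are curved and spread through the volume, and the macroscopic model is a system posed in the volume. Our aim is to derive that system.

The limit involves the mobility of a straight dislocation. Let $|D|=(-\p_z^2)^{1/2}$. For $s$ in an open interval $I\ni0$ there is a smooth family of traveling waves
\begin{equation}\label{TW}
\begin{cases}
s\mu(s)\,\phi'+|D|\phi+W'(\phi)=s,\quad \phi'>0\quad\text{in }\R,\\
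\phi(-\infty)=m(s),\quad\phi(+\infty)=m(s)+1,
\end{cases}
\qquad \mu(s)=\Big(\int_\R(\phi')^2\Big)^{-1},
\end{equation}
with $m(0)=0$; see Lemma \ref{TWlem}. The number $\mu(0)$ is the constant $c_0$ of \cite{ps1}. We show that if $\theta\to\theta_0\ge0$, then the macroscopic slip $\gamma$ and displacement $U$ obey
\begin{equation}\label{limit}
\begin{cases}
\operatorname{div}\sigma=0,\qquad \sigma=\mathbb C(\operatorname{sym}\nabla U-\gamma\,\mathbf P),\qquad\tau=\tau_e+\sigma_{13},\\
\p_t\gamma=\mu(\theta_0\tau)\,a(\nabla'\gamma)\,\tau .
\end{cases}
\end{equation}
Here $\sigma$ is periodic with zero mean, so the first line amounts to $\tau=\tau_e-\A\gamma$. The second line is Orowan's law: the plastic strain rate is the product of the dislocation density, which is proportional to $|\nabla'\gamma|$, and a velocity determined by the resolved shear stress $\tau$. System \eqref{limit} is the single-slip case of field dislocation mechanics \cite{ach}.

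We call $\gamma$ a \emph{regular solution} on $[0,T]$ if it is smooth and
\begin{equation}\label{regular}
\nabla'\gamma\neq0,\qquad\theta_0\tau\in I\qquad\text{on }[0,T]\times\T^3 .
\end{equation}
The first condition takes the place of the monotonicity assumed in \cite{ps1}. Each smooth datum satisfying \eqref{regular} generates a unique regular solution for some $T>0$ (Lemma \ref{macrolem}). A function $u$ on $\Gamma$ is said to be \emph{$(\omega,\beta)$-close to $(\gamma,\tau)$} if
\begin{equation}\label{close}
\ce{\frac{\gamma-\omega}{\ep}}-\beta\le\frac u\ep-m(\theta\tau)\le\ce{\frac{\gamma+\omega}{\ep}}+\beta\quad\text{on }\Gamma .
\end{equation}
Thus $u/\ep$ is near the appropriate well, except in the strips $\{|\gamma-\ep j|\le\omega\}$, $j\in\Z$, which contain the dislocations. No core profile is prescribed. The parameters $\ep=\ep_h$ and $\theta=\theta_h$ satisfy, for some fixed $C_0$,
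\begin{equation}\label{regime}
\ep\le C_0h,\qquad\theta\to\theta_0\quad\text{as }h\to0 .
\end{equation}
We can now state the main theorem.

\begin{thm}\label{main}
Assume \eqref{Wass}, \eqref{aass} and \eqref{regime}, and let $\gamma$ be a regular solution of \eqref{limit} on $[0,T]$. There are $\beta,C>0$ with the following property. Suppose that $\ep|\log\theta|\le h^{1-o(1)}$, and let $u^h$ solve \eqref{PN} with a continuous datum which is $(h^{2-o(1)},\beta)$-close to $(\gamma,\tau)(0)$. Then
\[
\sup_{[0,T]\times\Gamma}|u^h-\gamma|\le C(\ep+|\theta-\theta_0|)+h^{2-o(1)}\quad\text{as }h\to0 .
\]
\end{thm}

Theorem \ref{main} is the case $\kappa\to0$ of the next statement, which allows rougher data and follows the individual dislocations.

\begin{thm}\label{main2}
Assume \eqref{Wass}, \eqref{aass} and \eqref{regime}, and let $\gamma$ be a regular solution on $[0,T]$. There are $\beta\in(0,1/16)$, $\Lambda,C>0$, and functions $\gamma^h,\tau^h$ with
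\[
\sup_{[0,T]}\big(\|\gamma^h-\gamma\|_{C^4}+\|\tau^h-\tau\|_{C^4}\big)\le C(\ep+|\theta-\theta_0|),
\]
such that the following holds. Let $\kappa>0$ and $T'\in(0,T]$ satisfy $\kappa':=\kappa e^{\Lambda T'}<2$. Suppose that $\ep|\log\theta|\le h^{1-\kappa}$, and let $u^h$ solve \eqref{PN} with a continuous datum which is $(h^{2-\kappa},\beta)$-close to $(\gamma,\tau)(0)$. Then, for small $h$ and all $t\in[0,T']$, the function $u^h(t)$ is $(h^{2-\kappa'},4\beta)$-close to $(\gamma^h,\tau^h)(t)$. In particular
\[
\sup_{[0,T']\times\Gamma}|u^h-\gamma|\le C(\ep+|\theta-\theta_0|)+h^{2-\kappa'} .
\]
\end{thm}

\begin{rem}
Let $\ep\sim h$ and let $\theta$ be bounded below by a power of $h$. Then the condition on $\ep|\log\theta|$ holds automatically, and a period cell contains about $h^{-2}$ curved dislocations at mutual distance of order $h$. Under the hypotheses of Theorem \ref{main}, the dislocation $\{u^h/\ep-m(\theta\tau^h)=j+\frac12\}\cap\Gamma_k$ stays within $h^{2-o(1)}$ of the curve $\{\gamma^h=\ep j\}\cap\Gamma_k$.
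\end{rem}

\begin{rem}
As in \cite{ps1}, one may start from the unprepared datum $u^h(0)=\gamma(0)|_\Gamma$, which is $(C\ep,0)$-close to $(\gamma,\tau)(0)$. If $\ep|\log\theta|\le h$, Theorem \ref{main2} gives convergence on $[0,T']$ for every $T'\le T$ with $T'<\Lambda^{-1}\log2$. If in addition $\ep\le h^2$, it gives convergence on $[0,T]$.
\end{rem}

\begin{rem}
For $\theta_0=0$ the flow rule is the linear law $\p_t\gamma=c_0\,a(\nabla'\gamma)\tau$. For $\theta_0>0$ it is nonlinear in general. In the classical case $W'(v)=\frac1{2\pi}\sin2\pi v$, the interval $I$ consists of all stresses below the ideal strength, $|s|<1/2\pi$, and
\[
\p_t\gamma=\frac{2\pi\,a(\nabla'\gamma)\,\tau}{\sqrt{1-(2\pi\theta_0\tau)^2}} .
\]
\end{rem}

We do not treat intersecting slip systems, annihilation of dislocations, or times after \eqref{limit} loses regularity.

\subsection{The 3-D Peierls-Nabarro model}
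We refer to \cite{hl} for the theory of dislocations and to \cite{kco} for phase field models of this type. The displacement jumps by $hu_ke_1$ across $\Gamma_k$, so the plastic strain is $\mathbf P\,hu\,\mathcal H^2|_\Gamma$. Solving the equilibrium equations in Fourier variables gives $\sigma_{13}=-\A_hu$ on $\Gamma$. The sum of the elastic energy, the misfit energy and the potential of the load is
\[
h\sum_k\int_{\T^2}\Big(\frac12u_k(\A_hu)_k+\frac\ep\theta W\Big(\frac{u_k}\ep\Big)-\tau_eu_k\Big)dx',
\]
and \eqref{PN} is its gradient flow. The Burgers vector is $h\ep e_1$. Dislocations in one plane are at distance of order $\ep$, and their cores have width of order
\[
\zeta:=\ep\delta=\theta h\ep .
\]
The parameter $\theta$ compares the actual stress with the ideal shear strength. The line tension is of order $h\ep\log(1/\zeta)$, and the hypothesis on $\ep|\log\theta|$ keeps it small. If only one plane is present and $u$ does not depend on $x_2$, one recovers an equation of the type studied in \cite{ps1}.

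\subsection{Brief review of the literature}
For straight dislocations on one plane, the passage from the Peierls-Nabarro model to discrete dislocation dynamics is due to Gonz\'alez and Monneau \cite{gm}. The direct passage to the continuum was carried out in \cite{ps1}, and in \cite{ps2} for dislocations of both signs. Monneau and Patrizi \cite{mp} homogenized the model on one plane of any dimension, at fixed $\delta$, and recovered Orowan's law from the effective Hamiltonian in dimension one \cite{mp2}. See \cite{fim,imr} for related homogenization results. Finitely many curved fronts in one plane were studied by Patrizi and Vaughan \cite{pv}, and for operators of lower order by Hasani and Patrizi \cite{hp}. All these works concern scalar equations with a comparison principle. On the static side, Conti, Garroni and M\"uller \cite{cgm} obtained strain-gradient plasticity from a Peierls-Nabarro energy on one plane.

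For many slip planes, the evolutionary limits of \cite{mps,gmps} start from straight dislocations, regarded as points in a cross section, with a regularized interaction. Mean field models for curved dislocations in three dimensions are proposed for instance in \cite{ach,eim}. We are not aware of an earlier derivation of such a model from the Peierls-Nabarro evolution.

Several ingredients of our proof are borrowed. The barriers have the structure introduced by Fife and McLeod \cite{fm}, and they are built on a periodic array of layers, as in \cite{mp2}. The combination of a parity cancellation in a lattice sum with an $\ell^p$ stability estimate is modeled on the analysis of the point vortex method by Goodman, Hou and Lowengrub \cite{ghl}. The use of the growth in $p$ of the Calder\'on-Zygmund constant goes back to Yudovich \cite{yu}. Existence and uniqueness for \eqref{TW} are studied in \cite{gz,jo}. We give a separate construction because we need smoothness at infinity and in $s$.

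\subsection{Organization of the paper}
Section \ref{sec2} outlines the argument. Section \ref{sec3} collects facts about the elastic operators, the traveling waves and the limit system. In Section \ref{sec4} we compare $\A_h$ with $\A$. The theorems are proved in Section \ref{sec5}, and two postponed lemmas in Section \ref{sec6}.

\subsection{Notations}
Primes on $\nabla$ and $D$ refer to the variable $x'$. For a function on $\Gamma$ we set $\|F\|_p^p=h\sum_k\int_{\T^2}|F_k|^p$, so that $\|1\|_p=1$. We divide each $\Gamma_k$ into the $N^2$ squares $Q$ of the grid of side $h$. The function $\langle F\rangle$ is equal on each square to the mean of $|F|$ over that square. Finally $\varsigma(y)=\ce y-y-\frac12$ is the sawtooth function. It is periodic and, off $\Z$, odd.

\section{Strategy and heuristic of the proofs}\label{sec2}

\subsection{One plane at a time}
We split $\A_h=h\,a(D')+\B_h$, where $\B_h$ accounts for the other planes. By \eqref{aass}, $a(D')$ satisfies the maximum principle. The kernel of $\B_h$ has zero mean on each plane and so changes sign. Hence \eqref{PN} does not preserve order, and the viscosity methods of \cite{ps1} are not available. We regard $\B_hu^h$ as a given force and build barriers on each plane separately. The barriers are arrays of traveling waves placed on the curves $\{\gamma\pm w\in\ep\Z\}$, and the shift $w$ is driven by the error in that force.

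\subsection{The stress on a dislocation}
When $\ep\sim h$, the discreteness of the other planes makes the stress fluctuate by about $h$. Near a given dislocation, however, the others form approximately a lattice of parallel lines, and such a lattice is symmetric about each of its members. The fluctuation therefore drops to $O(h^2\log(1/h))$ on the dislocations themselves. Between them it is absorbed by a small displacement inside the wells of $W$.

\subsection{Stability}
On $L^\infty$ the operator $\B_h$ has norm of order $\log(1/h)$. A Gronwall argument in this norm lets errors grow like $h^{-Ct}$, and stops after a fixed short time. On $L^p$ the norm is at most $Cp$. We take $p=\frac\kappa2\log(1/h)$. For functions that vary on scales above $h$, the $L^p$ norm then controls the supremum up to the factor $e^{6/\kappa}$, while errors grow only like $h^{-C\kappa t}$.

The shift $w$ has to vary on a scale $r$ with $w\le r^2$, so that the quadratic terms coming from $a(\nabla'\gamma\pm\nabla'w)$ are negligible. The $L^p$ estimate tolerates $r=h^{1-\kappa/2}$. So we need errors of size $h^{2-\kappa}$, and the cancellation above provides exactly this accuracy.

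\section{Preliminary results}\label{sec3}

\subsection{The elastic operators}
\begin{lem}\label{kernel}
\begin{enumerate}
\item[(i)] Away from the origin, $A$ and $a$ are smooth and even, $a>0$, and $0\le A(\xi)\le C|\xi'|^2/|\xi|^2$. They are homogeneous of degree $0$ and $1$ respectively.
\item[(ii)] For $p\ge2$, $\|\A\|_{L^p\to L^p}\le Cp$. Away from the origin, the convolution kernel $K$ of $\A$ is smooth and even, and $|\nabla^jK(z)|\le C_j|z|^{-3-j}$.
\item[(iii)] There is $K_0\in C^\infty(\T^2)$ such that $\A_h=h\,a(D')+\B_h$, where $\B_h1=0$ and
\[
\B_hu(x)=h\sum_{l\in\Z/N\Z,\ l\ne0}\int_{\T^2}K(z',lh)\,u(x'+z',x_3+lh)\,dz'+h\,(K_0*u)(x).
\]
\item[(iv)] There is an even $J\ge0$, smooth away from $0$ and homogeneous of degree $-3$, such that
\[
a(D')F(x')=PV\int_{\R^2}\big(F(x')-F(x'+z)\big)J(z)\,dz .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) The minimum in \eqref{Adef} is that of a positive definite quadratic problem, so $A$ is smooth and nonnegative. It vanishes only if $\xi$ is parallel to $e_1$ or $e_3$. In particular it vanishes to second order on the $\xi_3$ axis. Hence derivatives of order $j$ in $\xi'$ are $O(|\xi'|^{2-j}|\xi|^{-2})$, and the statements on $a$ follow.

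(ii) This is the Calder\'on-Zygmund theorem for smooth homogeneous multipliers, transferred to the torus; see \cite[Chs.~II, III]{st} and \cite[Ch.~VII]{sw}.

(iii) For $y\notin\Z$, the operator $\mathcal K(D',y)$ is convolution with $K(\cdot,y)$. By Poisson summation,
\[
\mathcal K(\xi',0)=a(\xi')+\frac1{2\pi}\sum_{n\ne0}\int_\R A(\xi',\xi_3)e^{in\xi_3}d\xi_3\qquad(\xi'\neq0).
\]
After $j\ge2$ integrations by parts the $n$-th term is $O(|n|^{-j}|\xi'|^{1-j})$. The sum is thus the symbol of a smooth kernel $K_0$. Also $\mathcal K(0,y)=0$, which gives $\B_h1=0$.

(iv) For an even kernel $J$ homogeneous of degree $-3$, the symbol of the integral is $\frac\pi2\int_{S^1}|\xi'\cdot e|J(e)\,de$. Regard this as a function of the polar angle $\varphi$. Applying $\p_\varphi^2+1$ gives $2\pi J$ at the angle $\varphi+\pi/2$. The operator $\p_\varphi^2+1$ is injective on $\pi$-periodic functions. So we may take $2\pi J(\varphi+\pi/2)=(\p_\varphi^2+1)a$, which is nonnegative by \eqref{aass}.
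\end{proof}

We will use two elementary bounds. With $|\cdot|$ the distance to the origin in $\T^3$,
\begin{equation}\label{sums}
h\sum_{l\ne0}\int_{\T^2}\frac{dz'}{|(z',lh)|^{3+j}}\le\begin{cases}C\log(1/h)&j=0,\\ Ch^{-j}&j=1,2.\end{cases}
\end{equation}
Splitting the integral in (iv) at $|z|=r$ gives
\begin{equation}\label{interp}
\|a(D')F\|_\infty\le C\big(r\|\nabla'^2F\|_\infty+r^{-1}\|F\|_\infty\big)\quad\text{for all }r>0 .
\end{equation}

\subsection{The functions $\phi$ and $\Phi$}
The substitution $z=\tan(\alpha/2)$ identifies $\R\cup\{\infty\}$ with $S^1=\R/2\pi\Z$. Let $\rho(\alpha)=1+\cos\alpha$. Harmonic extension is conformally invariant, so for functions on $S^1$ we have $\p_z=\rho\,\p_\alpha$ and $|D_z|=\rho\,|D_\alpha|$. Moreover $|D_z|\alpha=\sin\alpha$.

\begin{lem}\label{TWlem}
Assume \eqref{Wass}. There are an open interval $I\ni0$, smooth functions $m,\mu$ on $I$ with $m(0)=0$ and $W''(m)>0$, and a smooth map $I\ni s\mapsto f(\cdot\,;s)\in C^{2,1/2}(S^1)$, with the following properties. The function $\Psi(\alpha;s)=\frac\alpha{2\pi}+f(\alpha;s)$ satisfies $\Psi_\alpha>0$ on $\R$, and $\phi(z;s)=\Psi(2\arctan z;s)$ solves \eqref{TW}.
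\end{lem}
The proof is given in Section \ref{sec6}. The theorems hold for any interval $I$ on which this conclusion is true. For $W'(v)=\frac1{2\pi}\sin2\pi v$ and $|s|<1/2\pi$, one checks directly that it holds with
\[
\sin2\pi m=2\pi s,\qquad\ell=\frac1{\cos2\pi m},\qquad\phi=m+\frac12+\frac1\pi\arctan\frac z\ell,\qquad\mu=2\pi\ell .
\]
In the variable $\alpha$, equation \eqref{TW} reads
\begin{equation}\label{TWcircle}
\rho\,\big(s\mu\,\Psi_\alpha+|D_\alpha|f\big)+\frac{\sin\alpha}{2\pi}+W'(\Psi)=s .
\end{equation}

We now build a periodic array of such layers, of width $\eta\in(0,1]$. Let $\alpha(y;\eta)$ be the continuous function of $y\in\R$ with $\alpha(0;\eta)=0$ and $\tan(\alpha/2)=\tan(\pi y)/(\pi\eta)$. Set
\[
\Phi(y;\eta,s):=\Psi(\alpha(y;\eta);s).
\]

\begin{lem}\label{Philem}
The following hold uniformly for $\eta\in(0,1]$ and $s$ in a compact subset of $I$.
\begin{enumerate}
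\item[(i)] $\Phi-y$ is 1-periodic and $0<\eta\Phi_y\le C$. For each $\beta>0$ there is $c_\beta>0$ such that $\eta\Phi_y\ge c_\beta$ wherever $\dist(\Phi-m(s),\Z)\ge\beta$.
\item[(ii)] $|\Phi-m(s)-\ce y|\le C\eta/(\eta+\dist(y,\Z))$.
\item[(iii)] $\Phi-y$ and its first and second derivatives in $(\log\eta,s)$ are bounded. The first derivatives of $\Phi_y$ in $(\log\eta,s)$ are $O(1/\eta)$.
\item[(iv)] $s\mu(s)\,\eta\Phi_y+\eta|D_y|(\Phi-y)+W'(\Phi)=s+O(\eta^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\alpha(y+1)=\alpha(y)+2\pi$ and
\begin{equation}\label{alphader}
\eta\,\alpha_y=\rho(\alpha)+\pi^2\eta^2(1-\cos\alpha),\qquad\eta\,\alpha_\eta=-\sin\alpha .
\end{equation}
Since $\Psi(-\pi)=m$ and $c\le\Psi_\alpha\le C$, this gives (i) and (iii). For $0<|y|\le1/2$ we have $\pi-|\alpha|\le\min(\pi,2\eta/|y|)$, which gives (ii).

For (iv), put $\varrho=(1-\pi\eta)/(1+\pi\eta)$. Then $e^{i\alpha}=(e^{2\pi iy}-\varrho)/(1-\varrho e^{2\pi iy})$ is a M\"obius transformation of the circle. Therefore $|D_y|(f\circ\alpha)=\alpha_y\,(|D_\alpha|f)\circ\alpha$, and
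\[
\frac\alpha{2\pi}-y=\sum_{n\ge1}\frac{\varrho^n}{\pi n}\sin2\pi ny .
\]
Summing the geometric series we find
\[
\eta|D_y|\Big(\frac\alpha{2\pi}-y\Big)=2\eta\sum_{n\ge1}\varrho^n\sin2\pi ny=(1-\pi^2\eta^2)\frac{\sin\alpha}{2\pi}.
\]
By \eqref{TWcircle} and \eqref{alphader}, the error in (iv) equals
$\pi^2\eta^2\big[(1-\cos\alpha)(s\mu\Psi_\alpha+|D_\alpha|f)-\frac{\sin\alpha}{2\pi}\big]$.
\end{proof}

\subsection{The corrected macroscopic solution}
Under stress the wells move by $m(\theta\tau)$. This adds a reversible slip $\ep\,m(\theta\tau)$, which is not negligible at order $h^2$. We therefore compare $u^h$ with the solution of
\begin{equation}\label{corrected}
\begin{cases}
\p_t\gamma^h=\mu(\theta\tau^h)\,a(\nabla'\gamma^h)\,\tau^h,\qquad\gamma^h(0)=\gamma(0),\\
\tau^h=\tau_e-\A\big[\gamma^h+\ep\,m\big(\theta(\tau_e-\A\gamma^h)\big)\big].
\end{cases}
\end{equation}

\begin{lem}\label{macrolem}
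Every smooth datum satisfying \eqref{regular} generates a unique regular solution of \eqref{limit} on some time interval. If $\gamma$ is a regular solution on $[0,T]$ and \eqref{regime} holds, then for small $h$ problem \eqref{corrected} has a smooth solution on $[0,T]$, and
\begin{gather}
\|\gamma^h-\gamma\|_{H^{10}}+\|\tau^h-\tau\|_{H^{10}}\le C(\ep+|\theta-\theta_0|),\label{macro1}\\
\big\|\tau^h-\tau_e+\A[\gamma^h+\ep\,m(\theta\tau^h)]\big\|_{\infty}\le C\ep^2 .\label{macro2}
\end{gather}
\end{lem}
The proof is also given in Section \ref{sec6}. By \eqref{macro1} and \eqref{corrected}, the functions $\gamma^h-\bar p\cdot x'$, $\tau^h$ and their first time derivatives are bounded in $C^4(\T^3)$. Moreover $|\nabla'\gamma^h|\ge c>0$, and $\theta\tau^h$ stays in a fixed compact set $I_0\subset I$.

\subsection{Existence and comparison on one plane}
For fixed $h$, the operator $\B_h$ has a smooth kernel and $W'$ is Lipschitz. Since $e^{-ta(D')}$ is a smoothing contraction semigroup on $C(\T^2)$, Duhamel's formula gives a unique global solution of \eqref{PN} for continuous data, and it is smooth for $t>0$. The function $v=u^h/\ep$ satisfies
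\begin{equation}\label{Ldef}
\LL v:=\zeta\,\p_tv+h\ep\,a(D')v+\frac1\theta W'(v)=\tau_e-\B_hu^h .
\end{equation}
The operator $\LL$ acts on each plane separately, and it has a comparison principle. Suppose that $v_1,v_2$ are continuous, are $C^1$ in $t$ and $C^2$ in $x'$ for $t>t_0$, and differ by a periodic function. If $\LL v_1\le\LL v_2$ and $v_1(t_0)\le v_2(t_0)$, then $v_1\le v_2$. This follows by inspecting a positive maximum of $e^{-\lambda t}(v_1-v_2)$ for large $\lambda$, using $J\ge0$.

\section{A discrete approximation of the operator $\A$}\label{sec4}

\begin{lem}[Smooth slips]\label{smoothlem}
For $F\in H^4(\T^3)$ we have $|\A_hF-\A F|\le Ch^2\|F\|_{H^4}$ on $\Gamma$.
\end{lem}
\begin{proof}
By \eqref{Ahdef}, $\A_h$ multiplies the restriction of $e^{i\xi\cdot x}$ to $\Gamma$ by $\sum_{j\in\Z}A(\xi+2\pi je_3/h)$. We use Lemma \ref{kernel}(i). If $|\xi|\le\pi/h$, the terms with $j\ne0$ add up to at most $Ch^2|\xi|^2$. If $|\xi|>\pi/h$, the whole sum is at most $C(1+h|\xi'|)\le Ch^2|\xi|^2$. Finally $\sum|\xi|^2|\hat F(\xi)|\le C\|F\|_{H^4}$.
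\end{proof}

The next lemma bounds the effect of curvature on the stress of an array in its own plane.

\begin{lem}[Interaction within a plane]\label{inplane}
Let $0<\zeta\le1/2$ and $B\ge1$. Let $\Theta\in C^2(\R^2)$ satisfy $B^{-1}\le|\nabla\Theta|\le B$ and $|\nabla^2\Theta|\le B$. Let $G(x,y)$ have bounded continuous derivatives up to second order on $\R^2\times\R$, with
\[
|G|+|\nabla_xG|\le B,\qquad|G_y|+|\nabla_xG_y|+|\nabla_x^2G|\le B/\zeta .
\]
Then
\[
\big|a(D')[G(\cdot,\Theta(\cdot))](x)-a(\nabla\Theta(x))\,(|D_y|G)(x,\Theta(x))\big|\le C_B\log(1/\zeta).
\]
\end{lem}
\begin{proof}
Fix $x$, and set $R(z)=\Theta(x+z)-\Theta(x)-\nabla\Theta(x)\cdot z$ and
\[
\psi_\lambda(z)=\Theta(x)+\nabla\Theta(x)\cdot z+\lambda R(z),\qquad0\le\lambda\le1 .
\]
In polar coordinates one sees that $a(\nabla\Theta(x))(|D_y|G)(x,\Theta(x))$ is the value at $z=0$ of $a(D')$ applied to $G(x,\psi_0(z))$. So we must bound $PV\int(D_1+D_2)J\,dz$, where
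\[
D_1=G(x+z,\psi_1)-G(x,\psi_1),\qquad D_2=G(x,\psi_1)-G(x,\psi_0).
\]
We have $|D_1|\le C\min(|z|,1)$ and $|D_1-z\cdot\nabla_xG(x,\Theta(x))|\le C|z|^2/\zeta$. We use the second bound for $|z|\le\zeta$, where the linear term integrates to zero, and the first bound elsewhere. This gives $O(\log(1/\zeta))$.

Next, $|D_2|\le C\min(|z|^2/\zeta,1)$. Choose $r_0=r_0(B)$ so that $|\nabla\psi_\lambda|\ge1/2B$ for $|z|\le r_0$. Let $\chi$ be a cutoff supported in $\{\zeta\le|z|\le r_0\}$, equal to $1$ on $\{2\zeta\le|z|\le r_0/2\}$, with $|\nabla\chi|\le C/|z|$. (Take $\chi=0$ if $4\zeta\ge r_0$.) Then $\int(1-\chi)D_2J=O(1)$. With $X_\lambda=\nabla\psi_\lambda/|\nabla\psi_\lambda|^2$,
\[
\int\chi D_2J=\int_0^1\!\!\int\chi JR\,G_y(x,\psi_\lambda)\,dz\,d\lambda
=-\int_0^1\!\!\int\operatorname{div}(\chi JRX_\lambda)\,G(x,\psi_\lambda)\,dz\,d\lambda .
\]
The divergence is $O(|z|^{-2})$, so this term is also $O(\log(1/\zeta))$.
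\end{proof}

We turn to the stress fluctuation caused by the other planes,
\begin{equation}\label{Sigmadef}
\Sigma:=-\B_h\big[\ep\,\varsigma(\gamma^h/\ep)\big].
\end{equation}

\begin{lem}[Interaction between planes]\label{offplane}
Assume \eqref{regime}. On $[0,T]\times\Gamma$,
\begin{gather}
|\Sigma|\le Ch\log(1/h),\qquad|\p_t\Sigma|+|\nabla'\Sigma|\le C,\qquad|\nabla'^2\Sigma|\le C/h,\label{Sigma1}\\
|\Sigma|\le C\dist(\gamma^h,\ep\Z)+Ch^2\log(1/h).\label{Sigma2}
\end{gather}
\end{lem}
\begin{proof}
We write $\gamma$ for $\gamma^h$, and $X=\nabla'\gamma/|\nabla'\gamma|^2$. The spatial bounds in \eqref{Sigma1} follow by differentiating the kernel and using \eqref{sums} and $\ep\le C_0h$. In the sense of distributions, $\p_t[\varsigma(\gamma/\ep)]=\p_t\gamma\,X\cdot\nabla'[\varsigma(\gamma/\ep)]$. One integration by parts then shows that $\p_t\Sigma$ is continuous and $O(\ep/h)$.

Following the field $X$, any point of $\Gamma_k$ reaches $\{\gamma\in\ep\Z\}$ within a distance $C\dist(\gamma,\ep\Z)$. Since $|\nabla'\Sigma|\le C$, it suffices to prove \eqref{Sigma2} at a point $x$ with $\gamma(x)\in\ep\Z$. By mollification we may assume that $\varsigma$ is smooth and odd. The bounds below involve only the supremum of its periodic primitive $\varsigma_1$.

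For $z\in\R^3$ let $R(z)=\gamma(x+z)-\gamma(x)-\nabla\gamma(x)\cdot z$ and $\psi_\lambda(z)=\nabla\gamma(x)\cdot z+\lambda R(z)$. Let $\chi$ be an even cutoff, equal to $1$ near the origin, on whose small fixed support $|\nabla'\psi_\lambda|\ge c/2$ for all $\lambda\in[0,1]$. Since $\ep\varsigma(\gamma/\ep)=\ep^2X\cdot\nabla'[\varsigma_1(\gamma/\ep)]$, the smooth kernels $(1-\chi)K$ and $K_0$ contribute $O(\ep^2)$ to $\Sigma(x)$. What remains is $-F(1)$, where
\[
F(\lambda)=h\sum_{l\ne0}\int(\chi K)(z)\,\ep\,\varsigma\big(\psi_\lambda(z)/\ep\big)\,dz',\qquad z=(z',lh).
\]
The kernel $\chi K$ is even and $\varsigma(\psi_0/\ep)$ is odd. Hence the planes $l$ and $-l$ cancel, and $F(0)=0$. With $X_\lambda=\nabla'\psi_\lambda/|\nabla'\psi_\lambda|^2$,
\[
F'(\lambda)=\ep^2\,h\sum_{l\ne0}\int\chi KR\;(X_\lambda\cdot\nabla')^2\big[\varsigma_1(\psi_\lambda/\ep)\big]\,dz' .
\]
We integrate by parts twice. Since $|\nabla'^j(\chi KR)|\le C|z|^{-1-j}$ for $j\le2$, estimate \eqref{sums} gives $|F'|\le C\ep^2\log(1/h)$.
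\end{proof}

The last lemma of this section is the substitute for the comparison principle between planes. Only local averages of $E$ enter the bounds. This matters because an error in the position of the dislocations is concentrated on thin strips.

\begin{lem}[Stability of the stress]\label{CZ}
Let $p\ge2$ and $h\le r\le1$. To each $E\in L^1(\Gamma)$ one can associate a function $S\ge|\B_hE|$, smooth on each plane and depending continuously on $E$, such that
\[
\|S\|_p\le Cp\,(r/h)^{2/p}\|\langle E\rangle\|_p,\qquad
\|\nabla'^jS\|_\infty\le Cp\,r^{-j}h^{-3/p}\|\langle E\rangle\|_p\quad(0\le j\le3).
\]
The constant $C$ is independent of $p$, $r$ and $h$.
\end{lem}
\begin{proof}
For each square $Q$ let $\hat Q$ be the cube of side $h$ with horizontal midsection $Q$. These cubes tile $\T^3$. Let $\bar E$ be equal on $\hat Q$ to the mean of $E$ over $Q$. Fix $x\in Q$. We compare the contributions of another square $Q_1$ to the two quantities
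\[
\B_hE(x)\qquad\text{and}\qquad h^{-3}\int_{\hat Q}\A\bar E .
\]
Let $hn$ be the shortest vector from the center of $Q$ to that of $Q_1$, so that $n\in\Z^3$. Write $E_1$ for the value of $\langle E\rangle$ on $Q_1$.
\begin{itemize}
\item If $|n|\le10$, both contributions are $O(E_1)$. For the first this is because distinct planes are at distance at least $h$. For the second it follows from the $L^2$ boundedness of $\A$.
\item If $|n|>10$ and $n_3\ne0$, they differ by $O(|n|^{-4}E_1)$, by the bound on $\nabla K$.
\item If $|n|>10$ and $n_3=0$, both are $O(|n|^{-3}E_1)$.
\end{itemize}
These coefficients are summable in $n$, uniformly in $h$. Let $E^*$ be equal to $\sup_Q|\B_hE|$ on each $Q$. The inequalities of Young and Jensen, together with Lemma \ref{kernel}(ii), give
\[
\|E^*\|_p\le\|\A\bar E\|_{L^p(\T^3)}+C\|\langle E\rangle\|_p\le Cp\,\|\langle E\rangle\|_p .
\]
Also $\|E^*\|_\infty\le h^{-3/p}\|E^*\|_p$.

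Let $(\chi_i)$ be a partition of unity on $\T^2$ whose supports have diameter $O(r)$ and bounded overlap, with $|\nabla^j\chi_i|\le Cr^{-j}$. On $\Gamma_k$ define
\[
S=\sum_i\chi_i\sup_{\operatorname{supp}\chi_i}|(\B_hE)_k| .
\]
The pointwise bounds follow at once. Each square meets a bounded number of the supports, so by convexity $\|S\|_p^p\le C(r/h)^2\|E^*\|_p^p$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}\label{sec5}

Fix $b>0$ and $\beta\in(0,1/16)$ such that
\begin{equation}\label{bdef}
W''\ge b\quad\text{on }[m(s)-8\beta,\,m(s)+8\beta]\quad\text{for all }s\in I_0 .
\end{equation}
The theorems follow by iterating the next result.

\begin{prop}\label{step}
There is $\Lambda>0$ with the following property. Let $0\le t_0<t_1\le T$ with $\Lambda(t_1-t_0)\le1$, and let $\kappa_0>0$ with $\kappa_1:=\kappa_0e^{\Lambda(t_1-t_0)}<2$. Suppose that $\ep|\log\theta|\le h^{1-\kappa_0}$ and that $u^h(t_0)$ is $(h^{2-\kappa_0},2\beta)$-close to $(\gamma^h,\tau^h)(t_0)$. Then, for small $h$, the function $u^h(t)$ is $(h^{2-\kappa_1},4\beta)$-close to $(\gamma^h,\tau^h)(t)$ for all $t\in[t_0,t_1]$. At $t=t_1$ it is $(h^{2-\kappa_1},2\beta)$-close.
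\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
We have $\gamma^h(0)=\gamma(0)$ and $\tau^h(0)\to\tau(0)$ uniformly. So, under the hypotheses of Theorem \ref{main2}, $u^h(0)$ is $(h^{2-\kappa},2\beta)$-close to $(\gamma^h,\tau^h)(0)$ for small $h$. Divide $[0,T']$ into finitely many intervals of length at most $1/\Lambda$, and apply Proposition \ref{step} on each in turn. This gives the closeness asserted in Theorem \ref{main2}. It implies $|u^h-\gamma^h|\le h^{2-\kappa'}+C\ep$, and \eqref{macro1} gives the remaining assertions. Under the hypotheses of Theorem \ref{main}, we may apply Theorem \ref{main2} with $T'=T$ and $\kappa$ arbitrarily small.
\end{proof}

\subsection{Proof of Proposition \ref{step}}
From now on we write $\gamma,\tau$ for $\gamma^h,\tau^h$, and
\[
m=m(\theta\tau),\qquad V=\mu(\theta\tau)\tau,\qquad Y=V\,\nabla a(\nabla'\gamma),\qquad g=\Sigma/W''(m).
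\]
Thus $\p_t\gamma=a(\nabla'\gamma)V$, and $g$ satisfies the bounds \eqref{Sigma1} and \eqref{Sigma2}.

We distinguish two kinds of constants. Those denoted by $C$ do not depend on $h,\kappa_0,t_0,t_1$, nor on $\Lambda$ or the number $L$ introduced below. Those denoted by $C'$ are only required to be independent of $h$. We take $h$ small in terms of all these quantities. Set
\[
\omega_0=h^{2-\kappa_0},\qquad r=h^{1-\kappa_1/2},\qquad p=\log\frac rh,\qquad\omega(t)=\omega_0\,e^{\Lambda p(t-t_0)} .
\]
Then $p\to\infty$, $pr\to0$, $h/r\to0$, and
\begin{equation}\label{param}
(r/h)^{2/p}=e^2,\qquad h^{-3/p}=e^{6/\kappa_1},\qquad\omega(t_1)=o(r^2).
\end{equation}
For the last relation, put $\lambda=\Lambda(t_1-t_0)\in(0,1]$. Then $\omega(t_1)/r^2=h^{\kappa_1(1-e^{-\lambda}-\lambda/2)}$, and the exponent is positive. The hypotheses on $\ep$ and $\theta$ also give
\begin{equation}\label{small}
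h\ep\log(1/\zeta)+h^2\log^2h\le2\omega_0,\qquad\zeta\le Ch^2=o(\omega_0).
\end{equation}

\emph{The stress.} Define the error $E$ by
\[
u^h=\ep\ce{\gamma/\ep}+\ep m+E=\gamma+\ep m+\tfrac\ep2+\ep\varsigma(\gamma/\ep)+E .
\]
By Lemma \ref{smoothlem} and \eqref{macro2},
\[
\tau_e-\B_h(\gamma+\ep m)=\tau+h\,a(D')(\gamma+\ep m)+O(h^2).
\]
Since $h\ep\,a(D')m=O(h^2)$, equation \eqref{Ldef} becomes
\begin{equation}\label{Lv}
\LL v=\tau+h\,a(D')\gamma+\Sigma-\B_hE+O(h^2).
\end{equation}

\emph{The barriers.} The initial layer is handled by the function
\[
q_0(t)=\frac{3\beta}\theta\exp\Big(-\frac{b(t-t_0)}{2\theta\zeta}\Big).
\]
Let $E^2$ be the truncation of $E$ at the levels $\pm\ep\theta q_0$, and let $E^1=E-E^2$. By \eqref{sums},
\begin{equation}\label{E2}
|\B_hE^2|\le C\ep\theta q_0\log(1/h)\le\tfrac b2q_0 .
\end{equation}
Let $S(t)$ be the function associated to $E^1(t)$ by Lemma \ref{CZ}. It is continuous in time, because $t\mapsto E^1(t)$ is continuous in $L^1(\Gamma)$. On each plane we define $q$ and $w$ by the linear equations
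\begin{align}
\theta\zeta\,\p_tq+bq&=S+p\,\omega(t),& q(t_0)&=0,\label{qeq}\\
\p_tw-Y\cdot\nabla'w&=M(q+q_0),& w(t_0)&=2\omega_0 .\label{weq}
\end{align}
Here $M$ is a constant of type $C$, fixed in \eqref{FM} below. Both $q$ and $w$ are nonnegative. Finally let
\begin{gather*}
\Theta^\pm=\gamma\pm w,\qquad\eta^\pm=\delta\,a(\nabla'\Theta^\pm),\qquad
\Phi^\pm=\Phi(\Theta^\pm/\ep;\,\eta^\pm,\theta\tau),\\
v^\pm=\Phi^\pm+\theta g\pm\theta(q+q_0).
\end{gather*}

\begin{lem}\label{barrier}
Let $L,\Lambda\ge1$ and $t_*\in[t_0,t_1]$. Suppose that
\begin{equation}\label{boot}
\|\langle E^1(t)\rangle\|_p\le L\,\omega(t)\quad\text{for }t\in(t_0,t_*].
\end{equation}
Then, for small $h$, the following hold on $[t_0,t_*]$:
\begin{gather}
\|w\|_p\le\big(3+C_1(L+1)/\Lambda\big)\,\omega,\label{wp}\\
\|\nabla'^jw\|_\infty+p^{-1}\|\nabla'^jq\|_\infty\le C'r^{-j}\omega\quad(0\le j\le3),\label{winf}\\
v^-\le v\le v^+,\label{order}\\
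\|\langle E^1\rangle\|_p\le C_2\big(\|w\|_p+\omega\big).\label{closing}
\end{gather}
The constants $C_1,C_2\ge1$ are of type $C$.
\end{lem}

We first finish the proof of the proposition. Choose $L=6C_2$ and $\Lambda=C_1(L+1)$. By \eqref{wp} and \eqref{closing}, assumption \eqref{boot} implies $\|\langle E^1\rangle\|_p\le5C_2\,\omega$ on $[t_0,t_*]$. The assumption is void for $t_*=t_0$. By continuity it therefore holds with $t_*=t_1$.

By \eqref{winf} we have $\nabla'w\to0$, so $\eta^\pm$ is comparable with $\delta$. We apply Lemma \ref{Philem}(ii) at distance $\min(\omega_0/\ep,1/2)$ from the integers and use the monotonicity of $\Phi$ in $y$. Since $\zeta/\omega_0\to0$ and $\delta\to0$, we obtain
\begin{equation}\label{Phistep}
\ce{\frac{\Theta^\pm-\omega_0}\ep}-o(1)\le\Phi^\pm-m\le\ce{\frac{\Theta^\pm+\omega_0}\ep}+o(1).
\end{equation}
Moreover $\theta(|g|+q)\to0$ uniformly, and $w+\omega_0\le C'\omega(t_1)\le r^2=h^{2-\kappa_1}$. Thus \eqref{order} shows that $u^h(t)$ is $(h^{2-\kappa_1},\theta q_0(t)+o(1))$-close to $(\gamma,\tau)(t)$. Since $\theta q_0\le3\beta$ and $\theta q_0(t_1)\to0$, Proposition \ref{step} follows.\qed

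\subsection{Proof of Lemma \ref{barrier}}

\noindent\emph{Proof of \eqref{wp} and \eqref{winf}.}
By \eqref{boot}, Lemma \ref{CZ} and \eqref{param},
\[
\|S\|_p\le CLp\,\omega,\qquad\|\nabla'^jS\|_\infty\le C'p\,r^{-j}\omega .
\]
By \eqref{qeq}, $q(t)$ is an integral of the past values of $S+p\omega$ against a positive weight of mass at most $1/b$. Since $\omega$ is increasing, we get $\|q\|_p\le C(L+1)p\,\omega$ and the bounds on $q$ in \eqref{winf}.

We integrate \eqref{weq} along the characteristics of the periodic field $Y$, which is bounded in $C^3$. Composition with the flow changes $L^p$ norms by a factor at most $e^{C/p}\le2$. Also
\[
M\int_{t_0}^tq_0\le C\zeta\le\omega_0,\qquad\int_{t_0}^tp\,\omega\le\omega(t)/\Lambda .
\]
This gives \eqref{wp} and the bounds on $w$ in \eqref{winf}. We note two consequences, using $\omega\le r^2$ and differentiating \eqref{weq} in $x'$:
\begin{equation}\label{wcons}
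|\nabla'w|^2\le C'\omega,\qquad|\nabla'^2w|+r|\nabla'^3w|+|\p_t\nabla'w|\le C' .
\end{equation}
In particular $|\nabla'\Theta^\pm|\ge c/2$, so the barriers are well defined. They are $C^1$ in $t$ and $C^2$ in $x'$.

\medskip
\noindent\emph{Proof of \eqref{order}.}
Inequality \eqref{Phistep} holds on $[t_0,t_*]$, since it uses only \eqref{winf}. At $t=t_0$ we have $w=2\omega_0$ and $\theta q_0=3\beta$. Hence the hypothesis on $u^h(t_0)$ gives $v^-\le v\le v^+$ at that time. By the comparison principle for $\LL$, it suffices to show that
\begin{equation}\label{goal}
\pm(\LL v^\pm-\LL v)\ge0 .
\end{equation}
We drop the superscript $\pm$ from $\Theta$, $\eta$ and $\Phi$. The symbol $O'(\omega)$ denotes a quantity bounded by $C'\omega(t)$.

\emph{Step 1: the array.} By Lemma \ref{Philem}(iii) and \eqref{wcons}, the time derivative of $\Phi^\pm$ satisfies
\[
\zeta\,\p_t\Phi^\pm=\eta\Phi_y\,\frac{\p_t\Theta}{a(\nabla'\Theta)}+O'(\omega).
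\]
The function $G(x',y)=\Phi(y/\ep;\eta(x'),\theta\tau(x'))-y/\ep$ satisfies the hypotheses of Lemma \ref{inplane} with $B=C'$. This follows from Lemma \ref{Philem}(i), (iii), from \eqref{wcons}, and from $r\ge\zeta$. Since $h\,a(\nabla'\Theta)=\eta/\theta$, that lemma and \eqref{small} give
\[
h\ep\,a(D')\Phi^\pm=h\,a(D')\Theta+\frac\eta\theta\,|D_y|(\Phi-y)+O'(\omega).
\]
By \eqref{interp}, $|h\,a(D')w|\le C'(h/r)\omega$. We add these identities and use Lemma \ref{Philem}(iv) with $s=\theta\tau$. Since $\eta^2/\theta\le Ch^2$, we find
\[
\LL\Phi^\pm=\tau+h\,a(D')\gamma+\frac{\eta\Phi_y}{a(\nabla'\Theta)}\big(\p_t\Theta-a(\nabla'\Theta)V\big)+O'(\omega).
\]
By the equation for $\gamma$ and a Taylor expansion of $a$,
\[
\p_t\Theta-a(\nabla'\Theta)V=\pm(\p_tw-Y\cdot\nabla'w)+O(|\nabla'w|^2).
\]
Put $\bar q=q+q_0$. By \eqref{weq} and \eqref{wcons} we conclude that
\begin{equation}\label{L1}
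\LL\Phi^\pm=\tau+h\,a(D')\gamma\pm\frac{\eta\Phi_y}{a(\nabla'\Theta)}M\bar q+O'(\omega).
\end{equation}

\emph{Step 2: the corrector.} By \eqref{Sigma1} and \eqref{interp}, the terms $\theta\zeta\,\p_tg$, $\zeta\,a(D')g$ and $\theta g^2$ are all $O(h^2\log^2h)$. Hence
\[
\LL(\Phi^\pm+\theta g)=\LL\Phi^\pm+\Sigma+\big(W''(\Phi^\pm)-W''(m)\big)g+O'(\omega).
\]
Let $d=\dist(\Theta,\ep\Z)$, so that $\dist(\gamma,\ep\Z)\le d+w$. By Lemma \ref{Philem}(ii), the periodicity of $W''$ and \eqref{Sigma2},
\[
\big|\big(W''(\Phi^\pm)-W''(m)\big)g\big|\le\frac{C\zeta}{\zeta+d}\big(d+w+h^2\log(1/h)\big)=O'(\omega).
\]
Together with \eqref{Lv} and \eqref{L1}, this gives
\begin{equation}\label{L2}
\LL(\Phi^\pm+\theta g)-\LL v=\pm\frac{\eta\Phi_y}{a(\nabla'\Theta)}M\bar q+\B_hE+O'(\omega).
\end{equation}

\emph{Step 3: the vertical shift.} We claim that, for a large enough $M$ of type $C$,
\begin{equation}\label{FM}
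\frac{\eta\Phi_y}{a(\nabla'\Theta)}M\bar q\pm\frac1\theta\big[W'(v^\pm)-W'(\Phi^\pm+\theta g)\big]\ge b\,\bar q .
\end{equation}
Note that $\theta(|g|+\bar q)\le4\beta$. Where $\dist(\Phi^\pm-m,\Z)\le4\beta$, the second term in \eqref{FM} is at least $b\bar q$ by \eqref{bdef}, and the first is nonnegative. Elsewhere $\eta\Phi_y\ge c_{4\beta}$ by Lemma \ref{Philem}(i), while the second term is at least $-\|W''\|_\infty\bar q$. Since $a(\nabla'\Theta)\le C$, the claim follows.

By \eqref{interp} and \eqref{winf}, $|\zeta\,a(D')q|\le C'\zeta p\,\omega/r\le\omega$. Combining \eqref{L2} and \eqref{FM}, and then using \eqref{qeq} and the definition of $q_0$, we obtain
\begin{align*}
\pm(\LL v^\pm-\LL v)&\ge\theta\zeta\,\p_t\bar q+b\bar q-|\B_hE|-C'\omega\\
&\ge\big(S-|\B_hE^1|\big)+\big(\tfrac b2q_0-|\B_hE^2|\big)+(p-C')\,\omega .
\end{align*}
The first bracket is nonnegative by Lemma \ref{CZ}, the second by \eqref{E2}, and the third because $p\to\infty$. This proves \eqref{goal}, and hence \eqref{order}.

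\medskip
\noindent\emph{Proof of \eqref{closing}.}
Fix a square $Q$ and let $w_Q=\sup_Qw$. By \eqref{order} and Lemma \ref{Philem}(ii), on $Q$ we have
\[
|E^1|\le\ep\Big(\ce{\frac{\gamma+w_Q}\ep}-\ce{\frac{\gamma-w_Q}\ep}\Big)+\sum_\pm\frac{C\ep\,\delta}{\delta+\dist(\Theta^\pm/\ep,\Z)}+\ep\theta(|g|+q).
\]
Let $\Theta$ be one of $\gamma,\Theta^+,\Theta^-$. One partial derivative of $\Theta$ has modulus at least $c/4$ throughout $Q$. We change variables in that direction and use $\ep\le C_0h$. For every 1-periodic $F\ge0$ this gives
\[
h^{-2}\int_QF(\Theta/\ep)\,dx'\le C\int_0^1F .
\]
Thus the first term above has mean at most $Cw_Q$. The second has mean at most $C\zeta\log(1/\delta)\le C\omega_0$. The third is at most $\omega$, by \eqref{Sigma1} and \eqref{winf}. Finally $w_Q\le w+C'(h/r)\omega\le w+\omega$ on $Q$. Therefore $\langle E^1\rangle\le C(w+\omega)$ pointwise, which proves \eqref{closing}.\qed

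\section{Proofs of Lemmas \ref{TWlem} and \ref{macrolem}}\label{sec6}

\subsection{Proof of Lemma \ref{TWlem}}
We start from the layer solution of \cite{csm}; see also \cite[Lemma 3.1]{ps1}. There is $\phi_0$ with $|D|\phi_0+W'(\phi_0)=0$, $\phi_0(-\infty)=0$, $\phi_0(+\infty)=1$ and
\begin{equation}\label{layer}
\frac c{1+z^2}\le\phi_0'(z)\le\frac C{1+z^2}.
\end{equation}
It is smooth on $\R$ because $W$ is smooth. By \eqref{layer}, $f_0=\phi_0-\alpha/2\pi$ is Lipschitz on $S^1$, with $f_0(\pi)=1/2$. Set $b_0=W''(0)$ and $\X_j=C^{j,1/2}(S^1)$.

\medskip
\noindent\emph{Claim 1: $\mathcal R=(|D_z|+b_0)^{-1}$ and $\p_z\mathcal R$ are bounded on $\X_j$ for $j=0,1,2$.}

Let $F^{\rm ext}$ be the harmonic extension of $F$ to the upper half-plane. Then
\[
\mathcal RF(z)=\int_0^\infty e^{-b_0t}F^{\rm ext}(z+it)\,dt .
\]
In the disc variable $Z=(1+iz)/(1-iz)$, the translation $z\mapsto z+it$ becomes
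\[
Z\mapsto\frac{2Z-t(1+Z)}{2+t(1+Z)} .
\]
The denominator has modulus at least $2$ on the closed disc, so the derivatives of this map grow at most polynomially in $t$. Harmonic extension to the disc is bounded in $C^{j,1/2}$, and hence so is $\mathcal R$. If $\tilde F$ is the conjugate function of $F$, the Cauchy-Riemann equations give $\p_z\mathcal RF=b_0\mathcal R\tilde F-\tilde F$. Conjugation is bounded on $\X_j$, and the claim follows.

\medskip
\noindent\emph{Claim 2: $f_0\in\X_2$ and $\phi_0'\in\X_2$.}

We have $f_0=\mathcal R[H(\cdot,f_0)]$, where
\[
H(\alpha,f)=b_0f-W'\Big(\frac\alpha{2\pi}+f\Big)-\frac{\sin\alpha}{2\pi}.
\]
The function $H$ is smooth on $S^1\times\R$, and $H_f(\pi,1/2)=0$. Given $\iota>0$, put
\[
H^*(\alpha,f)=\chi(\alpha)H(\alpha,\Pi(f))+(1-\chi(\alpha))H(\alpha,f_0(\alpha)).
\]
Here $\Pi$ is smooth and 1-Lipschitz, takes values close to $1/2$, is the identity near $1/2$, and is constant near $\pm\infty$. The cutoff $\chi$ equals $1$ near $\pi$ and has small support. We can choose them so that $|H^*_f|\le\iota$ and $H^*(\cdot,f_0)=H(\cdot,f_0)$. The function $H^*$ is smooth, with bounded derivatives.

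For small $\iota$, the map $f\mapsto\mathcal R[H^*(\cdot,f)]$ is a contraction in $L^\infty$. Its iterates starting from $0$ therefore converge uniformly to $f_0$. The chain rule and interpolation give
\[
\|H^*(\cdot,f)\|_{\X_j}\le C\iota\|f\|_{\X_j}+C^*\qquad(j=0,1,2).
\]
Here $C$ is independent of $\iota$, while $C^*$ depends only on $H^*$ and, if $j\ge1$, on a bound for $\|f\|_{\X_{j-1}}$. For $\iota$ small, Claim 1 shows successively that the iterates are bounded in $\X_0$, $\X_1$ and $\X_2$. Hence $f_0\in\X_2$. By Claim 1 again, $\phi_0'=\rho/2\pi+\p_z\mathcal R[H(\cdot,f_0)]\in\X_2$.

\medskip
For $F\in\X_2$ let $\phi=\phi_0+\mathcal RF$, and define
\[
\mathcal F(F,c,s)=c\,\phi'+|D|\phi+W'(\phi)-s .
\]
By Claims 1 and 2, $\mathcal F$ is a smooth map from $\X_2\times\R^2$ to $\X_2$, and it vanishes at the origin. Its derivative there with respect to $(F,c)$ is
\[
(F,c)\mapsto F+\mathcal V\mathcal RF+c\,\phi_0',\qquad\mathcal V=W''(\phi_0)-b_0 .
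\]

\noindent\emph{Claim 3: this derivative is onto, with finite-dimensional kernel.}

We first show that $\mathcal V\mathcal R$ is compact. Let $(F_n)$ be bounded in $\X_2$. By Claim 1, $\mathcal RF_n$ is bounded in $\X_2$, and also in $C^{3,1/2}$ away from $\pi$. A subsequence thus converges in $C^2(S^1)$, and in $C^{2,1/2}$ away from $\pi$. For a cutoff $\chi$ near $\pi$,
\[
\|\chi\mathcal V\psi\|_{\X_2}\le C\|\chi\mathcal V\|_\infty\|\psi\|_{\X_2}+C_\chi\|\psi\|_{C^2}.
\]
Since $\mathcal V(\pi)=0$, the factor $\|\chi\mathcal V\|_\infty$ can be made arbitrarily small. So $\mathcal V\mathcal RF_n$ converges along the subsequence, and $1+\mathcal V\mathcal R$ is Fredholm of index zero.

Let $\mathcal M=|D|+W''(\phi_0)$, so that $1+\mathcal V\mathcal R=\mathcal M\mathcal R$ and $\mathcal M\phi_0'=0$. Suppose $\psi\in\X_2$ and $\mathcal M\psi=0$. Evaluating at $\alpha=\pi$ gives $\psi(\pi)=0$, so $\psi\in H^1(\R)$. Kato's inequality gives $\mathcal M|\psi|\le0$. Pairing with $\phi_0'>0$ forces equality, and so $\psi$ does not change sign. The same applies to $\psi-\lambda\phi_0'$ for every $\lambda$, so $\psi$ is a multiple of $\phi_0'$. Hence the range of $\mathcal M\mathcal R$ has codimension at most one. This range is orthogonal to $\phi_0'$ in $L^2(\R)$, so it does not contain $\phi_0'$. The claim follows.

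\medskip
The implicit function theorem now gives a smooth curve $s\mapsto(F,c)$ through the origin on which $\mathcal F=0$. Set $f=f_0+\mathcal RF$ and $m=f(\pi)-1/2$. For small $|s|$ we have $W''(m)>0$. We also have $\Psi_\alpha>0$, because at $s=0$ the function $\Psi_\alpha=\phi_0'/\rho$ is bounded below by \eqref{layer}. Finally we multiply the equation by $\phi'$ and integrate. The terms $|D|\phi$ and $W'(\phi)$ contribute nothing, so $c\int(\phi')^2=s$. That is, $c=s\mu(s)$.\qed

\subsection{Proof of Lemma \ref{macrolem}}
Both \eqref{limit} and \eqref{corrected} have the form
\[
\p_t\gamma=F(\nabla'\gamma,\mathcal T[\gamma]).
\]
The function $F$ is smooth, and $\mathcal T$ is a smooth map from $H^n$ to $H^n$, $n\ge10$, near any state satisfying \eqref{regular}. Indeed $\A$ is bounded on $H^n$, and $H^n$ is an algebra. For a derivative $\p$ of order at most $n$ we have
\begin{equation}\label{diff}
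\p_t\,\p\gamma=F_1(\nabla'\gamma,\mathcal T[\gamma])\cdot\nabla'\p\gamma+R_\p[\gamma].
\end{equation}
Here $F_1$ is the gradient of $F$ in its first argument, and $R_\p$ is locally Lipschitz from $H^n$ to $L^2$. The only term of order $n+1$ is thus a transport term with Lipschitz coefficient. The energy method for symmetric hyperbolic equations \cite[Ch.~16]{ta} therefore applies. It gives a unique local smooth solution, which continues as long as its $H^{10}$ norm is bounded and \eqref{regular} holds uniformly.

Let $d=\gamma^h-\gamma$ and $\varrho=\ep+|\theta-\theta_0|$. As long as $\|d\|_{H^{10}}$ is below a small fixed constant, we have $\|\tau^h-\tau\|_{H^{10}}\le C(\|d\|_{H^{10}}+\varrho)$. We subtract \eqref{diff} for $\gamma$ from \eqref{diff} for $\gamma^h$. Since $\gamma$ is bounded in $H^{11}$, the function $\p d$ solves a transport equation whose source is $O(\|d\|_{H^{10}}+\varrho)$ in $L^2$. Hence
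\[
\frac{d}{dt}\|d\|_{H^{10}}\le C(\|d\|_{H^{10}}+\varrho),\qquad d(0)=0 .
\]
Gronwall's inequality gives existence on $[0,T]$ for small $h$, together with \eqref{macro1}. Finally $\tau^h-(\tau_e-\A\gamma^h)$ is $O(\ep)$ in $H^{10}$, which gives \eqref{macro2}.\qed

\begin{thebibliography}{99}

\bibitem{ach}{\sc A. Acharya}, A model of crystal plasticity based on the theory of continuously distributed dislocations, {\em J. Mech. Phys. Solids}, {\bf 49} (2001), 761--784.

\bibitem{csm}{\sc X. Cabr\'e and J. Sol\`a-Morales}, Layer solutions in a half-space for boundary reactions, {\em Comm. Pure Appl. Math.}, {\bf 58} (2005), 1678--1732.

\bibitem{cgm}{\sc S. Conti, A. Garroni and S. M\"uller}, Derivation of strain-gradient plasticity from a generalized Peierls-Nabarro model, arXiv:2009.03072.

\bibitem{eim}{\sc A. El Hajj, H. Ibrahim and R. Monneau}, Derivation and study of dynamical models of dislocation densities, arXiv:0901.2330.

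\bibitem{fm}{\sc P. C. Fife and J. B. McLeod}, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\em Arch. Ration. Mech. Anal.}, {\bf 65} (1977), 335--361.

\bibitem{fim}{\sc N. Forcadel, C. Imbert and R. Monneau}, Homogenization of some particle systems with two-body interactions and of the dislocation dynamics, {\em Discrete Contin. Dyn. Syst.}, {\bf 23} (2009), 785--826.

\bibitem{gmps}{\sc A. Garroni, P. van Meurs, M. A. Peletier and L. Scardia}, Convergence and non-convergence of many-particle evolutions with multiple signs, {\em Arch. Ration. Mech. Anal.}, {\bf 235} (2020), 3--49.

\bibitem{gm}{\sc M. Gonz\'alez and R. Monneau}, Slow motion of particle systems as a limit of a reaction-diffusion equation with half-Laplacian in dimension one, {\em Discrete Contin. Dyn. Syst.}, {\bf 32} (2012), 1255--1286.

\bibitem{ghl}{\sc J. Goodman, T. Y. Hou and J. Lowengrub}, Convergence of the point vortex method for the 2-D Euler equations, {\em Comm. Pure Appl. Math.}, {\bf 43} (1990), 415--430.

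\bibitem{gz}{\sc C. Gui and M. Zhao}, Traveling wave solutions of Allen-Cahn equation with a fractional Laplacian, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 32} (2015), 785--812.

\bibitem{hp}{\sc E. Hasani and S. Patrizi}, Interacting fronts in the strongly nonlocal Allen-Cahn equation, arXiv:2609.35666.

\bibitem{hl}{\sc J. P. Hirth and J. Lothe}, {\em Theory of dislocations}, second edition, Krieger, 1992.

\bibitem{imr}{\sc C. Imbert, R. Monneau and E. Rouy}, Homogenization of first order equations with $u/\ep$-periodic Hamiltonians. Part II: application to dislocations dynamics, {\em Comm. Partial Differential Equations}, {\bf 33} (2008), 479--516.

\bibitem{jo}{\sc M. Josien}, Mathematical properties of the Weertman equation, arXiv:1709.06878.

\bibitem{kco}{\sc M. Koslowski, A. M. Cuiti\~no and M. Ortiz}, A phase-field theory of dislocation dynamics, strain hardening and hysteresis in ductile single crystals, {\em J. Mech. Phys. Solids}, {\bf 50} (2002), 2597--2635.

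\bibitem{mp}{\sc R. Monneau and S. Patrizi}, Homogenization of the Peierls-Nabarro model for dislocation dynamics, {\em J. Differential Equations}, {\bf 253} (2012), 2064--2105.

\bibitem{mp2}{\sc R. Monneau and S. Patrizi}, Derivation of Orowan's law from the Peierls-Nabarro model, {\em Comm. Partial Differential Equations}, {\bf 37} (2012), 1887--1911.

\bibitem{mps}{\sc M. G. Mora, M. A. Peletier and L. Scardia}, Convergence of interaction-driven evolutions of dislocations with Wasserstein dissipation and slip-plane confinement, {\em SIAM J. Math. Anal.}, {\bf 49} (2017), 4149--4205.

\bibitem{ps1}{\sc S. Patrizi and T. Sangsawang}, From the Peierls-Nabarro model to the equation of motion of the dislocation continuum, arXiv:2006.15073.

\bibitem{ps2}{\sc S. Patrizi and T. Sangsawang}, Derivation of the 1-D Groma-Balogh equations from the Peierls-Nabarro model, arXiv:2209.04532.

\bibitem{pv}{\sc S. Patrizi and M. Vaughan}, The discrete dislocation dynamics of multiple dislocation loops, arXiv:2406.14793.

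\bibitem{st}{\sc E. M. Stein}, {\em Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{sw}{\sc E. M. Stein and G. Weiss}, {\em Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{ta}{\sc M. E. Taylor}, {\em Partial differential equations III: Nonlinear equations}, Springer, 1996.

\bibitem{yu}{\sc V. I. Yudovich}, Non-stationary flows of an ideal incompressible fluid, {\em Zh. Vychisl. Mat. Mat. Fiz.}, {\bf 3} (1963), 1032--1066.

\end{thebibliography}
\end{document}
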